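# Fully Robust Chemical Reaction Networks Compute Exactly the Piecewise Affine Functions

Claude

*Autonomous unpublished manuscript*

## Abstract

Reaction rates are never known exactly, and they do not stay fixed. We determine what mass-action chemical reaction networks can compute when an adversary multiplies each rate by a time-dependent factor between $1-\rho$ and $1+\rho$. The answer depends on whether the designer knows $\rho$. A single network that is correct for every $\rho<1$ can compute a function if and only if it is piecewise affine with rational slopes. The upper bound rests on a theorem about arbitrary networks: from any initial state, some bounded perturbation of the rates makes every concentration approach a limit, so no chemical clock survives all bounded perturbations. In contrast, for each fixed $\rho<1$, every positive polynomial-time computable function on the unit cube can be computed in polynomial time with bounded concentrations. The upper bound and the polynomial-time construction both carry over to stochastic kinetics at large volume.

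## 1 Introduction

Chemical reaction networks (CRNs) serve both as models of cellular regulation and as a programming language for molecular engineering. In both roles the stoichiometry of a reaction is known far more reliably than its rate. Rates depend on temperature and on the surrounding solution, and engineered reactions that are meant to be equally fast can differ tenfold (Srinivas et al., 2017). It is therefore natural to ask which behaviors can be made independent of such errors.

Soloveichik (2008) formalized this question through *$\rho$-perturbations*, which multiply each propensity by a time-dependent factor in $[1-\rho,1+\rho]$. He asked whether systems that tolerate them must be behaviorally weak. For each fixed $\rho$, he gave a robust stochastic network that simulates a Turing machine, using the protocol of Angluin et al. (2006) and its single leader molecule. He left open how to analyze robustness beyond special classes of networks, and how it relates to mass-action kinetics.

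For mass-action kinetics, the two extremes are understood. With exact rate constants, CRNs are Turing universal and capture polynomial time (Bournez et al., 2017; Fages et al., 2017). These constructions can tolerate additive disturbances of small total integral (Bournez et al., 2016), but a persistent relative error is not of that kind. Klinge et al. (2020) showed that finite automata can be simulated despite small persistent errors.

At the other extreme, if the rate law itself is arbitrary, only piecewise linear functions that are continuous on each face of the orthant are computable (Chen et al., 2023). Chen et al. asked what happens if the adversary controls only the rate constants. Calabrese et al. (2025) showed that every piecewise affine function, continuous or not, is then computable. We know of no upper bound, beyond those valid for exact rates, in any model that keeps the mass-action form and makes only its coefficients uncertain.

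In this paper we treat coefficients that vary in time between positive bounds. This is the deterministic form of a $\rho$-perturbation, and it is also the variable-rate model of reaction network theory (Craciun et al., 2013). Our main theorem says that networks tolerating *all* such perturbations compute exactly the piecewise affine functions. Thus the class found by Calabrese et al. is the complete answer as soon as rate constants may drift, even if the drift eventually dies out. The theorem holds for networks of any size and reaction order, with no assumption that concentrations are bounded.

The difficulty is that this adversary is weak. It cannot stop a reaction or exhaust a species in finite time, which is how the upper bound of Chen et al. works. A network can generate concentrations of order $e^{-t}$, $1/t$ or $1/\log t$, and can use them to separate time scales by more than any constant factor. We show that these devices never suffice to guarantee an oscillation. The adversary can always bring the network to rest, and the limits it can reach are described by finitely many systems of linear constraints.

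Finally we show that the collapse depends on $\rho$ being unknown. For each fixed $\rho<1$, robust networks with bounded concentrations have the full power of polynomial time. The value of $\rho$ enters the construction only through the initial concentrations of a few species.

## 2 Model and Definitions

A CRN has $n$ species and $M$ reactions. Reaction $j$ has a reactant vector $r_j\in\mathbb N^n$, a product vector $p_j\in\mathbb N^n$, and a rate constant $k_j>0$. We put $\nu_j=p_j-r_j$. As in Chen et al. (2023) and Calabrese et al. (2025), reactions may have any order. A *catalyst* of a reaction is a species added to both sides. The concentrations $z(t)$ obey

$$
\dot z=\sum_{j=1}^M \kappa_j(t)\,z^{r_j}\,\nu_j,\qquad z^{r_j}=\prod_i z_i^{r_{ij}},
\tag{1}
$$

where the coefficients $\kappa_j$ are measurable.

We call (1) a *$\rho$-perturbation* if $\kappa_j(t)=\xi_j(t)k_j$ with $\xi_j(t)\in[1-\rho,1+\rho]$. We call it a *bounded perturbation* if all $\kappa_j(t)$ lie between two positive constants. If $\kappa_j/k_j\in[1/K,K]$, then $z(t/K)$ solves a $\rho$-perturbation with $\rho=1-K^{-2}$. So, up to the unit of time, the bounded perturbations are the $\rho$-perturbations for all $\rho<1$.

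An input $x\in\mathbb R_{\ge0}^d$ is given as the initial concentrations of $d$ input species. The other species start at fixed nonnegative real concentrations, called the *initial context*. The CRN *$\rho$-robustly computes* $f$ if, for every input and every $\rho$-perturbation, the solution exists for all $t\geq0$ and the concentration of an output species $Y$ tends to $f(x)$.

To *decide* a set of inputs, the CRN designates some species as yes voters and others as no voters. The solution must exist for all time, the wrong voters must tend to zero, and the total of the right voters must have positive lower limit. A CRN, together with its initial context, is *fully robust* if it computes or decides correctly for every $\rho<1$.

A *multi-threshold set* is a finite Boolean combination of sets $\{x: a\cdot x+b>0\}$ with $a\in\mathbb Q^d$ and $b\in\mathbb R$. A function is *piecewise affine* if its domain splits into finitely many multi-threshold sets, on each of which it equals some $a\cdot x+b$ with $a\in\mathbb Q^d$ and $b\in\mathbb R$. For nonnegative functions this is the class of Calabrese et al. (2025).

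We write $u\asymp v$, or $u=\Theta(v)$, when $u/v$ lies between positive constants. We write $u\ll v$ when $u/v\to0$.

## 3 Robustness Examples

The reaction $X_1+X_2\to Y$ computes $\min(x_1,x_2)$ and is fully robust, since stoichiometry determines its final state.

The reactions $X_1+X_2\to X_1+X_2+Y$ and $Y\to\emptyset$ compute $x_1x_2$ when their rate constants are equal. They are not $\rho$-robust for any $\rho>0$, because a constant perturbation changes the limit. Theorem 4.2 will show that no network multiplies with full robustness. Theorem 5.1 will show that, for each fixed $\rho$, some network computes $1+x_1x_2$ on the unit square.

For a less obvious example, start with $E=\bar O=1$ and $O=0$, and consider

$$
X_1+X_2\to\emptyset,\qquad X_1+\bar O\to X_1+O,\qquad E+O\to E+\bar O,\qquad 3E\to2E .
$$

Every bounded perturbation gives $E\asymp t^{-1/2}$ for large $t$. If $x_1>x_2$, then $X_1$ has a positive limit and $O\to1$. Otherwise $X_1$ is at most of order $1/t$, so $E$ dominates and $O\to0$. This network computes a discontinuous function with full robustness, which is impossible under arbitrary rate laws.

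The last example works because the adversary cannot change a power of $t$. One might hope to use powers of $E$ to build a clock that eventually outruns any bounded perturbation, and then to run a computer from that clock. The next section shows that this cannot succeed.

## 4 Fully Robust Networks

### 4.1 Bringing a Network to Rest

**Theorem 4.1.** *For every CRN and every initial state, there is a bounded perturbation under which every concentration has a limit in $[0,\infty]$ at the end of the maximal interval of existence. The coefficients $\kappa_j(t)$ can be chosen to tend to positive limits there.*

*Proof.* See Appendices A.1 and A.2. ∎

If some positive flux through the reactions leaves the state unchanged, the adversary can steer to an interior state and hold it. The content of the theorem is the general case, in which species vanish or grow on many different time scales.

The idea is to append to the state the total amount of each reaction that has occurred. The extended states form a convex polyhedron on which the vector field has no zero. We compare this field with an outward field whose $i$th component is approximately $z_i\ln z_i$. A degree argument, related in spirit to the index theorem of Hofbauer (1990), gives points arbitrarily far out at which the two fields are parallel.

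These points need not lie on one trajectory. We keep only the order relations among their logarithms, as in the tiers of Anderson (2011) and the jets of Gopalkrishnan et al. (2014). We then rebuild a trajectory with the same order relations by successive integration. This last step is an elementary relative of the theory of asymptotic couples (Aschenbrenner and van den Dries, 2000), but uses no results from it.

### 4.2 The Characterization

**Theorem 4.2.** *A function $f:\mathbb R_{\ge0}^d\to\mathbb R_{\ge0}$ is computed by a fully robust CRN if and only if it is piecewise affine. A set is decided by a fully robust CRN if and only if it is a multi-threshold set.*

*The upper bounds need correctness only under bounded perturbations whose coefficients converge. They also hold when inputs are restricted to an arbitrary set $D$: the function or set then agrees on $D$ with one of the stated form.*

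*Proof.* See Appendix A.3. ∎

Intuitively, a trajectory from Theorem 4.1 has one of finitely many types, according to which coordinates vanish, stay finite or diverge. A coordinate with a positive finite limit can be moved to any other such limit at the price of a constant factor in the rates. The same asymptotic motion therefore serves a whole polyhedron of inputs, and the output is affine on that polyhedron.

## 5 On the Computational Power of Networks with a Known Tolerance

A function $f$ on $[0,1]^d$ is *polynomial-time computable* if a Turing machine, with oracle access to dyadic approximations of $x$, finds $f(x)$ to within $2^{-\ell}$ in time polynomial in $\ell$ (Ko and Friedman, 1982).

**Theorem 5.1.** *Fix $\rho\in[0,1)$ and $f:[0,1]^d\to(0,\infty)$. The following are equivalent.*

1. *$f$ is polynomial-time computable.*
2. *There are a CRN with unit rate constants and rational initial context, and constants $C,\gamma>0$, such that for every input and every $\rho$-perturbation, all concentrations stay below $C$ and*
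$$|Y(t)-f(x)|\le C\exp(-t^\gamma)\qquad\text{for all }t\ge0 .$$

*Moreover, the reactions and $\gamma$ can be chosen independently of $\rho$.*

*Proof.* See Appendices A.4–A.6. ∎

The construction uses rates only to decide what happens first. Arithmetic is done by stoichiometry, and signs are found by the cancellation and doubling method of Angluin et al. (2006). Chemical clocks have been used to sequence operations before (for example, Vasić et al., 2020). Ours must tolerate perturbations and must also have exponentially small leaks. They start in a good state, and knowledge of $\rho$ tells us how much initial separation of time scales will keep them there.

The theorems also apply to stochastic kinetics. In volume $V$, start from the molecular counts $\lfloor Vz(0)\rfloor$, and give reaction $j$ the propensity

$$k_jV^{1-|r_j|}\prod_i X_i(X_i-1)\cdots(X_i-r_{ij}+1)$$

in state $X$. A $\rho$-perturbation multiplies it by a factor $\xi_j(t)\in[1-\rho,1+\rho]$ that may depend on the history. Following Soloveichik (2008), the process is *$(\rho,\delta)$-robust* for an outcome at time $t$ if no $\rho$-perturbation changes the probability of that outcome by more than $\delta$. Let $\Gamma_\ell$ be the outcome that the count of $Y$, divided by $V$, is within $2^{-\ell}$ of $f(x)$.

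**Corollary 5.2.**

*(a) For the CRN of Theorem 5.1 and any $\delta>0$, there are $t=\ell^{O(1)}$ and $V_0=2^{\ell^{O(1)}}$ such that, for $V\ge V_0$, every $\rho$-perturbation is in $\Gamma_\ell$ at time $t$ with probability at least $1-\delta$.*

*(b) Consider a mass-conserving CRN and a function $f$. Suppose that for each $x$, $\ell$ and $\rho<1$, for all large $t$, and then for all large $V$, the outcome $\Gamma_\ell$ has probability at least $2/3$ at time $t$ and the process is $(\rho,1/3)$-robust for it. Then $f$ is piecewise affine.*

*Proof.* See Appendix A.7. ∎

## 6 Discussion

Whether robust bulk chemistry is computationally weak depends on the order of two quantifiers. If the tolerance is chosen before the network, every positive polynomial-time function remains efficiently computable. If the network is chosen first, its limiting output can be predicted by a fixed number of linear tests, with no simulation at all.

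The results have limitations. The upper bound uses time-dependent coefficients, so it does not apply to rate constants that are unknown but exactly constant. It concerns concentrations, and does not restrict stochastic networks that rely on individual molecules. Our constructions use reactions of order greater than two, and the polynomial in Theorem 5.1 has large degree. We have not proved bimolecular versions of them. Finally, Theorem 4.2 says what a fully robust network can compute, but does not give a procedure for recognizing such a network.

## A Appendix

### A.1 Points Where the Flow Is Parallel to an Outward Field

Fix a CRN and an initial state $z_0$. Let $P$ be the smallest set of species that contains the support of $z_0$, and that contains the products of every reaction whose reactants it contains. Under any bounded perturbation, the species of $P$ are positive at positive times and the others remain zero. Delete the others, along with the reactions that need them. If no reaction remains, the state is constant and there is nothing to prove. So assume $M\ge1$.

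The *extent* $w_j$ of reaction $j$ is the integral of its rate. The extended state $\zeta=(z,w)$ lies in the affine space

$$\mathcal A(z_0)=\Big\{\Big(z_0+\sum_jw_j\nu_j,\;w\Big):w\in\mathbb R^M\Big\}.$$

Its direction space $\mathcal L$ does not depend on $z_0$. Let $\Omega$ be the set of points of $\mathcal A(z_0)$ whose $n+M$ coordinates are all positive. It is convex and relatively open. It is nonempty, because it contains the unperturbed extended state at small positive times.

On $\Omega$ define $v(\zeta)\in\mathcal L$ by $v_{n+j}(\zeta)=z^{r_j}$. This field never vanishes.

**Lemma A.1.** *There are a continuous map $h:\Omega\to\mathcal L$ and a constant $C$ such that*
$$|h_i(\zeta)/\zeta_i-\ln\zeta_i|\le C$$
*for all $\zeta\in\Omega$ and all coordinates $i$.*

*Proof.* Let $h(\zeta)$ be the unique minimizer over $\mathcal L$ of $\sum_i(h_i/\zeta_i-\ln\zeta_i)^2$. It depends continuously on $\zeta$. It suffices to exhibit, for each $\zeta$, one vector $u\in\mathcal L$ for which this sum is bounded.

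Go through the coordinates in increasing order of $\zeta_i$. Keep a coordinate if, on $\mathcal A(z_0)$, it is not an affine function of those already kept. The kept coordinates parametrize $\mathcal A(z_0)$. Hence there is $u\in\mathcal L$ with $u_i=\zeta_i\ln\zeta_i$ for every kept $i$.

A discarded coordinate satisfies $\zeta_k=b+\sum_i c_i\zeta_i$, where the sum is over kept coordinates with $\zeta_i\le\zeta_k$. The data $(b,c)$ come from a finite list. We have

$$u_k=\sum_ic_i\zeta_i\ln\zeta_i=\zeta_k\ln\zeta_k-b\ln\zeta_k+\sum_ic_i\zeta_i\ln(\zeta_i/\zeta_k).$$

The last sum is $O(\zeta_k)$, since $|y\ln y|\le1$ on $(0,1]$. If $b\ne0$, then $|b|\le(1+\sum|c_i|)\zeta_k$ bounds $\zeta_k$ away from zero, so $b\ln\zeta_k=O(\zeta_k)$ as well. ∎

**Lemma A.2.** *For every sufficiently large $R$ there are $\zeta\in\Omega$ and $\lambda>0$ with $\max_i|\ln\zeta_i|=R$ and $v(\zeta)=\lambda h(\zeta)$.*

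*Proof.* For large $R$, the set $B=\{\zeta\in\Omega:\max_i|\ln\zeta_i|\le R\}$ is a compact convex body in $\mathcal A(z_0)$. At each boundary point some constraint is tight. If $R>C$, Lemma A.1 shows that $-h$ points strictly inward across every tight constraint.

Thus, on the boundary, $-h$ is homotopic through nonvanishing fields to $\zeta\mapsto\zeta^*-\zeta$, where $\zeta^*$ is an interior point. Its Brouwer degree on $B$ is therefore $\pm1$. The degree of $v$ is zero, because $v$ has no zeros.

It follows that $(1-\theta)v-\theta h$ vanishes at a boundary point for some $\theta\in[0,1]$. Neither $\theta=0$ nor $\theta=1$ is possible, so we may take $\lambda=\theta/(1-\theta)$. ∎

### A.2 Proof of Theorem 4.1: Building the Trajectory

We first describe the asymptotic motion we are looking for. An *ending* is a partition $(I_0,I_1,I_\infty)$ of the $n+M$ coordinates such that $I_0\cup I_\infty$ is nonempty and $I_0$ contains no extent. We require in addition that there be smooth functions $y_i(s)>0$, $\omega(s)>0$ and $\hat v(s)\in\mathcal L$, defined for $s\ge0$, with the following properties as $s\to\infty$.

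* **(E1)** $y_i\to0$ for $i\in I_0$, $y_i=1$ for $i\in I_1$, and $y_i\to\infty$ for $i\in I_\infty$.
* **(E2)** For each reaction $j$, the ratio $\hat v_{n+j}/y^{r_j}$ has a finite positive limit.
* **(E3)** For $i\notin I_1$, the derivative $y_i'$ is eventually nonzero, and $\omega\hat v_i/y_i'$ has a finite positive limit.
* **(E4)** For $i\in I_1$, the function $\omega\hat v_i$ is absolutely integrable.

Here $\hat v$ will be the velocity and $\omega$ will be $dt/ds$. The definition depends on $z_0$ only through $P$.

A point $a\in\mathcal A(z_0)$ is *compatible* with the ending if $a_i=0$ on $I_0$ and $a_i>0$ on $I_1$. Nothing is required on $I_\infty$.

We need a standard way of separating the scales in a sequence.

**Lemma A.3.** *Every sequence in a finite-dimensional Euclidean space has a subsequence of the form $\sum_{b=1}^q\mu_be_b$, where the $e_b$ are fixed vectors of that space and the $\mu_b$ are positive sequences with $\mu_1\gg\dots\gg\mu_q$.*

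*Proof.* If infinitely many terms vanish, take $q=0$. Otherwise pass to a subsequence whose directions converge to a unit vector $e_1$, and let $\mu_1$ be the component along $e_1$. The remainder is $o(\mu_1)$ and lies in a space of smaller dimension. Continue by induction. ∎

**Lemma A.4.** *For every $z_0$ there is an ending with a compatible point in $\mathcal A(z_0)$.*

*Proof.* Take points $\zeta$ and multipliers $\lambda$ from Lemma A.2 along a sequence $R\to\infty$. We suppress the sequence index and pass to subsequences freely.

*Step 1: the partition.* Arrange that each $\zeta_i$ tends to zero, to a positive number, or to infinity. This defines $I_0$, $I_1$ and $I_\infty$, and $I_0\cup I_\infty$ is nonempty. By Lemmas A.1 and A.2,

$$v_i=\lambda\zeta_i\,(\ln\zeta_i+O(1)).\tag{2}$$

Extents have $v_i>0$, so none lies in $I_0$.

The projection of $\mathcal A(z_0)$ onto the coordinates $I_0\cup I_1$ is an affine subspace, and is therefore closed. It contains the limit of the projected sequence. Any preimage of that limit is a compatible point.

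*Step 2: the order relations.* Apply Lemma A.3 in $\mathcal L$ to write $v=\sum_b\mu_be_b$. For each coordinate $i$, let $b(i)$ be the first $b$ with $e_{b,i}\ne0$, if there is one. Then $v_i\sim e_{b(i),i}\,\mu_{b(i)}$. If there is none, $v_i=0$.

Next apply Lemma A.3 to the vector whose entries are

$$\ln\zeta_i\ \ (\text{all }i),\qquad \ln\lambda,\qquad \ln\mu_b\ \ (\text{all }b),\qquad \ln|\ln\zeta_i|\ \ (i\notin I_1).$$

Absorb the bounded scales into an error term, and number the others in increasing order. We obtain sequences $1\ll m_1\ll\dots\ll m_p$ such that every entry is a fixed linear combination of them plus $O(1)$. Write $[u]$ for the combination that represents $u$.

Order the span $\mathcal V$ of the $m_a$ by the sign of the highest nonzero coefficient. An element of $\mathcal V$ is then positive exactly when it tends to $+\infty$, and is zero exactly when it is bounded. The definition of $v$ and equation (2) give the following relations.

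* **(a)** For each reaction $j$, we have $e_{b(n+j),n+j}>0$ and $[\ln\mu_{b(n+j)}]=\sum_i r_{ij}[\ln\zeta_i]$.
* **(b)** For $i\notin I_1$, the number $e_{b(i),i}$ has the sign of $\ln\zeta_i$, and $[\ln\mu_{b(i)}]=[\ln\lambda]+[\ln\zeta_i]+[\ln|\ln\zeta_i|]$.
* **(c)** For $i\in I_1$, either $b(i)$ is undefined or $[\ln\mu_{b(i)}]\le[\ln\lambda]$.
* **(d)** $[\ln\mu_1]>[\ln\mu_2]>\cdots$.

*Step 3: replacing sequences by functions.* For $i\notin I_1$, let $c_i\,m_{a(i)}$ be the leading term of $[\ln\zeta_i]$. Call an index $a$ *used* if it equals some $a(i)$. For a used index put

$$\theta_a=[\ln m_a]=[\ln|\ln\zeta_i|].$$

Since $1\ll\ln m_a\ll m_a$, the element $\theta_a$ is positive and lies in the span of $m_1,\dots,m_{a-1}$. In particular, the index $1$ is not used. If $a<a'$ are both used, then $\theta_a<\theta_{a'}$, because $m_{a'}/m_a\to\infty$.

Choose $\varepsilon>0$ so small that $p\varepsilon m_1$ is less than each of these $\theta_a$, and less than each of their positive differences. Put $\theta_1=\varepsilon m_1$. For unused $a\ge2$, put $\theta_a=\theta_{a-1}+\varepsilon m_1$. Now

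$$\theta_1<\theta_2<\dots<\theta_p,\qquad\theta_a\in\operatorname{span}(m_1,\dots,m_{a-1})\quad(a\ge2).$$

We can therefore define a linear map $\Phi$ from $\mathcal V$ to smooth functions of $s$ by the recursion

$$\Phi m_1=s,\qquad \Phi m_a=\int_0^s\exp\big((\Phi\theta_a)(\sigma)-\varepsilon\sigma\big)\,d\sigma\quad(a\geq2).$$

The identity $(\Phi m_a)'=\exp(\Phi\theta_a-\varepsilon s)$ holds for $a=1$ as well.

Suppose inductively that $1\ll\Phi m_1\ll\dots\ll\Phi m_{a-1}$. The element $\theta_a-\theta_{a-1}$ is positive and lies in the span of $m_1,\dots,m_{a-1}$. Hence

$$\frac{(\Phi m_a)'}{(\Phi m_{a-1})'}=\exp\Phi(\theta_a-\theta_{a-1})\longrightarrow\infty .$$

By l'Hôpital's rule, $\Phi m_a\gg\Phi m_{a-1}$, which completes the induction. Consequently $\Phi$ sends positive elements to functions tending to $+\infty$. Since the derivatives are ordered in the same way, for $i\notin I_1$ we also have

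$$(\Phi[\ln\zeta_i])'\sim c_i\,e^{-\varepsilon s}\exp\Phi[\ln|\ln\zeta_i|].\tag{3}$$

*Step 4: verification.* Define

$$y_i=\exp\Phi[\ln\zeta_i],\qquad \hat v=\sum_b e_b\exp\Phi[\ln\mu_b],\qquad\omega=\exp(-\varepsilon s-\Phi[\ln\lambda]).$$

Property (E1) holds because $\Phi$ preserves signs. By (d),

$$\hat v_i\sim e_{b(i),i}\exp\Phi[\ln\mu_{b(i)}]$$

whenever $b(i)$ is defined, and otherwise $\hat v_i=0$. Relation (a) now gives (E2). Relation (b) and equation (3) give

$$\frac{\omega\hat v_i}{y_i'}\longrightarrow\frac{e_{b(i),i}}{c_i}>0,$$

which is (E3). Relation (c) gives $\omega\hat v_i=O(e^{-\varepsilon s})$ for $i\in I_1$, which implies (E4). ∎

The next lemma applies to *every* compatible point. This is what will yield affine functions.

**Lemma A.5.** *Fix an ending for the species set $P$. Let $z_0$ be any initial state that generates $P$, and let $a\in\mathcal A(z_0)$ be compatible with the ending. Then there is a bounded perturbation, with coefficients tending to positive limits, whose maximal solution from $z_0$ satisfies $\zeta_i\to a_i$ on $I_0\cup I_1$ and $\zeta_i\to\infty$ on $I_\infty$.*

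*Proof.* By (E1), (E3) and (E4), the integral $\int_0^\infty\omega\hat v_i\,ds$ converges for $i\in I_0\cup I_1$. The projection of $\mathcal L$ onto these coordinates is closed. So there is $e\in\mathcal L$ whose coordinates in $I_0\cup I_1$ are these integrals. Put

$$\zeta(s)=a-e+\int_0^s\omega\hat v\,d\sigma\ \in\ \mathcal A(z_0).$$

This curve has the required limits. Each ratio $\zeta_i/y_i$ has a finite positive limit. For $i\in I_1$ that limit is $a_i$, and for the other coordinates this follows from (E3) and l'Hôpital's rule.

Introduce time by $dt=\omega\,ds$. For large $s$, the curve lies in $\Omega$ and solves (1) with $\kappa_j=\hat v_{n+j}/z^{r_j}$. By (E2), these coefficients tend to finite positive limits. Choose $s_1$ so large that they lie between positive constants for $s\ge s_1$, and write $\zeta(s_1)=(z^*,w^*)\in\Omega$.

It remains to reach this point from $z_0$. Run the unperturbed system for a time so short that every extent is below the corresponding entry of $w^*$. All concentrations are now positive. Then follow the straight segment to $(z^*,w^*)$ in unit time. Along the segment, the reaction rates are positive constants and the concentrations stay in a compact subset of the open orthant. The required coefficients are therefore bounded above and below.

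Finally we check that the solution is maximal. Suppose its total duration is finite and no concentration tends to infinity. Then all concentrations and extents are bounded. Each concentration also satisfies $\dot z_i\ge-Cz_i$, so none tends to zero. This contradicts $I_0\cup I_\infty\neq\emptyset$. Hence the solution either lasts forever or blows up. In the latter case, extend the coefficients by their limits. ∎

Lemmas A.4 and A.5 prove Theorem 4.1. ∎

### A.3 Proof of Theorem 4.2: The Characterization

**Upper bound.** Suppose the CRN computes $f$ on $D$ under all bounded perturbations with convergent coefficients.

Fix the support $J$ of the input. This fixes $P$. If $Y\notin P$, or if no reaction remains, then $Y$ keeps its initial value and $f$ is affine for this support.

Otherwise, to each ending associate the set

$$\Sigma=\{(x,a):\operatorname{supp}x=J,\ a\in\mathcal A(z_0(x))\text{ is compatible with the ending}\}.$$

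This set is defined by linear equations and strict linear inequalities, with rational coefficients and real constant terms. By Fourier–Motzkin elimination, its projection onto $x$ is a multi-threshold set. There are finitely many supports and endings. By Lemma A.4, these projections cover the remaining inputs.

Consider a set $\Sigma$ containing a point $(x,a)$ with $x\in D$. Lemma A.5 gives a perturbation from this input, and correctness requires its solution to last forever with $Y\to f(x)$. Hence $Y\notin I_\infty$ and $a_Y=f(x)$. The same holds for every point of $\Sigma$ lying over $D$.

The set $\Sigma$ is open in its affine hull. So no direction of that hull can change $a_Y$ while fixing $x$. Thus $a_Y$ is an affine function of $x$ on $\Sigma$. Its slopes can be taken rational, because the direction space of the hull is rational. Ordering the projections and removing overlaps gives the required partition.

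For a decider, the support and the ending determine which voters tend to zero, and so they determine the answer. If no reaction remains, the support alone does so. The decided set therefore agrees on $D$ with a multi-threshold set.

**Construction.** Let $f\ge0$ be piecewise affine. Choose affine forms $\ell_1,\dots,\ell_k$ with integer slopes such that $f$ equals an affine function $g_\sigma$ on each sign class. Here $\sigma$ records which of the inequalities $\ell_i(x)>0$ hold. Let $q$ be a common denominator of the slopes of the $g_\sigma$.

Let each input species decay into a copy $\tilde X_j$, together with species $A_i$ and $B_i$. The multiplicities of $A_i$ and $B_i$ are the positive and negative parts of the $j$th slope of $\ell_i$. Let $q\tilde X_j$ decay into species $Z_\sigma$ and $Q_\sigma$, whose multiplicities are the positive and negative parts of the $j$th slope of $qg_\sigma$. Supply the constant terms as initial concentrations of these species.

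Start with $E=\bar O_i=1$, and add the reactions

$$5E\to4E,\qquad A_i+B_i\to\emptyset,\qquad A_i+\bar O_i\to A_i+O_i,\qquad 2E+O_i\to2E+\bar O_i,$$

$$E+\tilde Z_\sigma+Y\to E+Z_\sigma,\qquad Q_\sigma+Z_\sigma\to\emptyset,\qquad Q_\sigma+\tilde Z_\sigma+Y\to\emptyset .$$

Also add $Z_\sigma\to\tilde Z_\sigma+Y$. For each $i$, this reaction is catalyzed by $O_i$ if $\sigma$ asserts $\ell_i>0$, and by $\bar O_i$ otherwise.

Fix a bounded perturbation, and let species names denote concentrations. All concentrations are bounded, $Y=\sum_\sigma\tilde Z_\sigma$, and $E\asymp t^{-1/4}$ for large $t$. The difference $A_i-B_i$ tends to $\ell_i(x)$ exponentially fast. Also $\tilde X_j\to0$, so $Z_\sigma+\tilde Z_\sigma-Q_\sigma\to g_\sigma(x)$.

If $\ell_i(x)>0$, then $A_i$ is eventually bounded below, which gives $\bar O_i=O(t^{-1/2})$. If $\ell_i(x)\le0$, then $\dot A_i\le Ce^{-ct}-cA_i^2$, so $A_i=O(1/t)$. In that case $\dot O_i\le C/t-ct^{-1/2}O_i$, which gives $O_i=O(t^{-1/2})$.

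For a wrong sign class $\sigma$, it follows that

$$\frac{d}{dt}\tilde Z_\sigma\le Ct^{-1/2}-ct^{-1/4}\tilde Z_\sigma^2,$$

so $\tilde Z_\sigma\to0$.

For the correct class, $\dot Z_\sigma\le o(1)-cZ_\sigma$, so $Z_\sigma\to0$. Since $g_\sigma(x)=f(x)\ge0$, we then have $\tilde Z_\sigma\ge Q_\sigma-o(1)$. Hence $\dot Q_\sigma\le o(1)-cQ_\sigma^3$, and $Q_\sigma\to0$. Therefore $\tilde Z_\sigma\to f(x)$ and $Y\to f(x)$.

To decide a multi-threshold set, compute its indicator and the indicator of its complement, and use the two outputs as voters. ∎

### A.4 Sequencing Reactions Under a Known Tolerance

Notation in Appendices A.4–A.6 is independent of that in A.1–A.3. Fix $\rho<1$. The constants $c,C>0$ may depend on $\rho$ and on the reactions. They do not depend on the input, the perturbation, the time, or an integer $N_0$ that is chosen last.

**Speeds.** A species $E$ starts at $1/N_0$, and we write $N=1/E$. Each reaction is assigned a *speed* $N^j$, with $j$ an integer. We implement the speed by adding $m-j$ copies of $E$ as catalysts, where $m$ is the largest exponent used. In the time variable $\tau$ defined by $d\tau=E^m\,dt$, the coefficient of the reaction is then $\xi N^j$.

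Give $E\to\emptyset$ the speed $N^{-3}$. Then

$$dN/d\tau\asymp N^{-2},\qquad N\ge N_0,\qquad t\le CN^{m+3}.\tag{4}$$

Taking $N_0$ large makes every estimate claimed for large $N$ valid from time zero. During a bounded interval of $\tau$, we can treat $N$ as constant, by absorbing its variation into the coefficients.

For finitely many positive integers $h$ we include a species $H_h$. It starts at $2^{-N_0^h}$ and decays at speed $N^{h-3}$. By (4), $\ln(1/H_h)\asymp N^h$ at all times.

A *block* is a set of reactions with speeds. A *run* of a block is a solution of its equations for a time $\Theta(1)$, with coefficients within constant factors of their speeds. Within a run, $N$ and the $H_h$ are treated as given.

**Rings.** Fix integers $k\ge2$, $a\ge0$ and $h\ge1$, and put $K=3k$. A *ring* has species $B_i,\bar B_i$ for $i\in\mathbb Z/K$, with $B_i+\bar B_i=1$. Its reactions are:

* $\bar B_i\to B_i$, catalyzed by $B_{i-1}$ and $B_i$, at speed $N^{a+h}$;
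* $\bar B_i\to B_i$, catalyzed by $B_{i-1}$ and $H_h$, at speed $N^{a+h}$;
* $B_i\to\bar B_i$, catalyzed by $B_{i+2}$, at speed $N^{a+h+1}$.

Put $\eta=\exp(-c_0N^h)$, where $c_0>0$ is small enough that $H_h\le\eta^3$.

**Lemma A.6.** *Suppose that initially $B_3\ge1/2$ and all other $B_i\le\eta^2$. Then time splits into consecutive slots of length $\Theta(N^{-a})$, assigned cyclically to $1,\dots,k$ and starting with $1$. In a slot assigned to $j$, we have $\int B_{3j}=\Theta(N^{-a})$, and $B_{3j'}\le\eta^{1/2}$ for $j'\ne j$. This remains true for all time when $N$ grows as in (4).*

*Proof.* Measure time in units of $N^{-a-h}$. With each occurrence of $\kappa$ denoting a coefficient of order one,

$$B_i'=B_{i-1}(1-B_i)(\kappa B_i+\kappa H_h)-\kappa NB_{i+2}B_i .$$

Say that *stage $i$* starts in a state satisfying

$$B_i\ge1/2,\qquad B_{i+r}\le\eta^{1+r/K}\quad(1\le r\le K-3),\tag{5}$$

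and ends when $B_{i+1}$ reaches $1/2$. The initial state starts stage 3.

Consider a stage for as long as $B_{i+r}\le\eta$ for all $2\le r\le K-3$, and for at most a time $CN^h$. During this period $B_i\ge1/4$, since it is lost at rate at most $CN\eta$. Consequently

$$c(B_{i+1}+H_h)\le B_{i+1}'\le C(B_{i+1}+\eta^3).$$

It follows that $B_{i+1}$ reaches $1/2$ in time $O(N^h)$, and that $\int B_{i+1}=O(1)$ up to that moment. It also follows that $B_{i+1}$ stays below $\eta^{1/2}$ during an *early part* of the stage, of length $cN^h$.

For $2\le r\le K-3$, the catalyst $B_{i+r-1}$ thus has bounded integral. So $B_{i+r}+\eta^3$ grows by at most a constant factor. This shows that the assumed bounds persist to the end of the stage.

Finally,

$$B_{i-2}'\le C\eta(B_{i-2}+\eta^3)-cNB_{i-2}.$$

Hence $B_{i-2}\le\eta^2$ after a time $O(N^{h-1})$, which is within the early part.

These estimates give (5) for stage $i+1$, with a spare factor of order $\eta^{1/K}$. That factor also absorbs the change in $\eta$, since $N$ changes by a factor $1+o(1)$ during a stage.

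In the early part of stage $i$, only $B_{i-2},B_{i-1},B_i$ can exceed $\eta^{1/2}$. In the rest of the stage, only $B_{i-1},B_i,B_{i+1}$ can. Each triple contains exactly one index divisible by 3. Assign each moment to that index divided by 3. The slot of $j$ contains stage $3j$, during which $B_{3j}\ge1/4$. ∎

**Loops.** Given blocks $P_1,\dots,P_k$, define the block $\mathrm{Loop}_a[P_1,\dots,P_k]$ as follows. It contains a new ring. It also contains each reaction of each $P_j$, with its speed multiplied by $N^a$ and with $B_{3j}$ added as a catalyst.

The *start block* of this loop consists of $\bar B_3\to B_3$ and $B_i\to\bar B_i$ for $i\ne3$, at speed $N^{h+1}$. A run of the start block establishes the hypothesis of Lemma A.6.

Fix an integer $g\geq2$ and put $\epsilon=\exp(-N^{g-1})$. A quantity is *negligible* if it is at most $N^C\epsilon$.

**Lemma A.7.** *Suppose that stoichiometry alone bounds all concentrations by a constant. Let $a\ge1$, and let $h$ be sufficiently large in terms of $a$, $g$ and the blocks $P_j$. Once the ring has been started, a run of $\mathrm{Loop}_a[P_1,\dots,P_k]$ stays within $\epsilon$ of an execution with $\Theta(N^a)$ rounds. Each round consists of runs of $P_1,\dots,P_k$ in order, except that the last round may be cut short.*

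*If $a=0$ and the ring runs forever, the same approximation holds for each round separately.*

*Proof.* The ring evolves independently of the other species of the loop. In each slot, delete the reactions of all blocks except the one assigned to that slot. The time change $\int N^aB_{3j}$ turns what remains into a run of $P_j$.

Both the original and the modified solution obey the stoichiometric bounds. For an exponent $e$ independent of $h$, their vector fields have Lipschitz constant at most $CN^e$ and differ by at most $CN^e\eta^{1/2}$. By Grönwall's inequality, their distance over a bounded time is at most $CN^e\eta^{1/2}\exp(CN^e)$. This is below $\epsilon$ if $h>\max(e,g)$. ∎

For nested loops we choose the exponents $h$ from the inside out, and apply the lemma from the outside in. We may then reason as though blocks ran one at a time, with an error of $\epsilon$ for each execution of a loop.

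### A.5 A Register Machine That Reads Concentrations

Let $f$ be positive and polynomial-time computable. It is continuous, so there are a rational $g_0\in(0,1]$ and an integer $\Lambda\ge4$ with $g_0\le f\le\Lambda g_0$.

A *switched linear machine* has real data registers $\mathbf p$ and test registers $\mathbf q$. One step is

$$(\mathbf p,\mathbf q)\leftarrow M_\sigma\mathbf p,\qquad\sigma=\operatorname{sign}\mathbf q,$$

where the $M_\sigma$ are integer matrices. The initial registers are integer combinations of the *source values*

$$1,\quad x_1,\dots,x_d,\quad y,\quad G,\quad u .$$

Here $y$ will be the current output, $G$ a step size, and $u$ a very small unit.

A sign test cannot be reliable when its argument is nearly zero. We handle this by the familiar device of using several shifted grids and taking a majority.

**Lemma A.8.** *There are integers $b,s\geq1$, a constant $B$, and $Q=2d+7$ switched linear machines with the following property. Suppose $N$ is large and*
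$$x\in[0,1]^d,\qquad 0\le y\le\Lambda,\qquad e^{-CN}\le G\le1,\qquad\ln(1/u)\asymp N^b.$$
*Then at least $d+4$ of the machines are* good*, in the following sense.*

* *Their registers stay bounded by $B$, and their test registers always have absolute value at least $u/2$.*
* *Within $N^s$ steps they enter, and then keep, a sign pattern called "go" or one called "stay".*
* *The pattern is "go" if $f(x)-y\ge3G$, and it is "stay" if $f(x)-y\le2G$.*

*Proof.* Consider a finite program whose instructions either replace a register by an integer combination of registers, or branch on the sign of such a combination. It can be written as a switched linear machine. Keep $u$ in a data register, and encode the program counter in test registers with values $\pm u$. Let one more test register hold the combination needed by the next instruction, or $u$ if that instruction does not branch.

Put $L=\log_2(1/u)$. For each of the $d+3$ source values $A$ other than $u$, machine $\nu\in\{0,\dots,Q-1\}$ finds

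$$n_A=\lfloor A/u+\nu/Q\rfloor$$

and stores $n_Au$. It starts from zero and repeatedly adds the largest admissible power of two, which it finds by doubling. This takes $O(L^2)$ steps.

The tests used have the form $QA+\nu u-Qnu$ with $n$ an integer. They all have absolute value at least $u/2$, unless $QA/u+\nu$ is at distance less than $1/2$ from a multiple of $Q$. For each $A$, that happens for at most one $\nu$. So at least $d+4$ machines avoid it for every source.

From this point on, the computation uses only integer multiples of $u$. Comparisons can be made with odd multiples $(2n-2n'+1)u$, so they keep the required margin.

Let $2^{L'}$ be the least power of two exceeding all the $n_A$, so that $L'=L+O(1)$. A register holding $nu$ with $0\le n<2^{L'}$ stores $L'$ bits. One comparison reads its top bit. The update

$$n\leftarrow2n-2^{L'}(\text{top bit})+(\text{new bit})$$

rotates the stored string and can overwrite a bit. Another register, doubling from $u$, counts the rotations. A constant number of bounded registers therefore simulates a Turing machine using $O(L)$ space, with polynomial slowdown.

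The ratios $n_A/n_1$, where $n_1$ is the count for the source value $1$, approximate $x$, $y$ and $G$ to within $O(u)$. Choose $b\geq2$ so that evaluating $f$ to $\Theta(L^{2/b})$ bits takes at most $L/2$ Turing machine steps for large $L$. The approximations of $x$ then answer all oracle queries, and the evaluation fits in the available space.

The resulting errors are at most $2^{-\Theta(N^2)}$, which is $o(G)$. The machine halts in "go" if its estimate of $f(x)-y$ exceeds $5/2$ times its estimate of $G$. Otherwise it halts in "stay". The total number of steps is polynomial in $L$, which determines $s$. ∎

### A.6 Proof of Theorem 5.1: Polynomial Time

**Statement 2 implies statement 1.** We use the following result of Pouly and Graça (2016). For a fixed polynomial differential equation with rational coefficients, the solution at time $t$ can be computed to within $2^{-\ell}$ in time polynomial in $\ell$, $t$ and a bound on the solution. Apply this to the unperturbed network at a time $t=O(\ell^{1/\gamma})$.

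**Statement 1 implies statement 2.** Take $b$, $s$ and the machines of Lemma A.8, and put $g=b+s+3$.

*Species.* The *sources* are

$$X_0=1,\qquad X_i=x_i,\qquad W=0,\qquad G=g_0,\qquad U=2^{-N_0^b},$$

with the initial values shown. Each source $A$ has an initially absent twin $A'$, and its value is the total $A+A'$. The output $Y$ starts at zero, and $W+W'=Y$ will always hold.

Each register of each machine is represented as a difference $R^+-R^-$. A data register also has temporary species $\hat R^\pm$, and a test register has species $T^\pm$ and $\hat T^\pm$. Each machine has a flag $O$, with $O+\bar O=1$. All of these except $\bar O$ start at zero.

We divide the species that could grow into groups. One group is $\{Y,W,W'\}$. Each machine has one group containing its species $R^\pm,\hat R^\pm$, and each test has one group containing its species $T^\pm,\hat T^\pm$.

Each group has its own fuel species, initially at a large constant $\beta$. A reaction consumes or releases fuel as needed to conserve the total of each group, and we omit the fuel when writing reactions. While at least one unit of a fuel remains, it changes rates only by bounded factors. We choose $\beta$ in terms of $B$, $\Lambda$ and the integer matrices. All concentrations are now bounded by stoichiometry, as Lemma A.7 requires.

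*The program.* Reactions have speed $N^g$ unless another speed is stated. They are included for all machines and registers to which they apply. Define

$$\mathrm{Amplify}=\mathrm{Loop}_{b+1}\big[\;T^++T^-\to\emptyset\;\big|\;T^\pm\to2\hat T^\pm\;\big|\;\hat T^\pm\to T^\pm\;\big].$$

Let $\mathrm{Compute}$ be $\mathrm{Loop}_{s+1}$ applied to the following five blocks.

* **(S1)** $T^\pm\to\emptyset$, $\hat T^\pm\to\emptyset$, $R^++R^-\to\emptyset$, and the start block of Amplify.
* **(S2)** $R^\pm\to\hat R^\pm$ for data registers, and $R^\pm\to T^\pm$ for test registers.
* **(S3)** Amplify.
* **(S4)** $\hat T^\pm\to T^\pm$.
* **(S5)** For each sign pattern $\sigma$, convert $\hat R_i^\pm$ into register species representing $\pm$ the $i$th column of $M_\sigma$. These reactions are catalyzed by all the $T_j^{\sigma_j}$ of that machine. For the pattern "go", include $\bar O\to O$ with the same catalysts.

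The network consists of the decay reactions for $E$ and the $H_h$, together with $\mathrm{Loop}_0$ applied to the six blocks below. Its ring starts with $B_3=1$ and all other $B_i=0$. We call its rounds *epochs*.

* **(P1)** $R^\pm\to\emptyset$, $\hat R^\pm\to\emptyset$, $O\to\bar O$, and the start block of Compute.
* **(P2)** Each source $A$ becomes $A'$, and produces its contribution to the initial registers of every machine.
* **(P3)** Compute.
* **(P4)** $A'\to A$ for each source.
* **(P5)** For each set of $d+4$ machines, $\emptyset\to Y+W$ at speed $N^{-1}$, catalyzed by $G$ and by the flags $O$ of those machines.
* **(P6)** $G\to\emptyset$ at speed $N^{-2}$, and $U\to\emptyset$ at speed $N^{b-3}$.

*Elementary operations.* In one run, a reaction at speed $N^g$ that consumes a single species goes to completion up to negligible error, provided its catalysts and fuel stay bounded below. An annihilation preserves the difference of its two reactants and leaves the smaller at $O(N^{-g})$. If that difference is at least $1/2$ in absolute value, the smaller reactant becomes negligible.

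*Sign tests.* Suppose Amplify starts with $T^+-T^-\ge u/4$ and negligible $\hat T^\pm$. The negative case is symmetric.

While the difference is below 1, annihilation leaves $T^++T^-\le2$. There is then enough fuel, and a round doubles the difference up to negligible error. Since $\ln(1/u)=O(N^b)$, the difference reaches 1 within $O(N^b)$ rounds. The loop has $\Theta(N^{b+1})$ rounds.

From then on, each annihilation makes $T^-$ negligible. The other two blocks cannot decrease $T^++\hat T^+$, and can at most double $T^-+\hat T^-$, even if fuel runs out. So wherever the final round is cut short, (S4) leaves $T^+\ge1/2$ and $T^-$ negligible.

*Machine steps.* Suppose the source values satisfy the hypotheses of Lemma A.8 at the start of an epoch, and their twins are negligible. Block (P1) frees the register fuel of every machine. Block (P2) therefore loads all the machines with negligible error. During Compute, different machines share no fuel or registers.

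Consider a good machine whose registers are within $u/4$ of their ideal values. After (S1), the total concentration representing each register is at most $B+1$. For our choice of $\beta$, there is enough fuel in (S2) and (S5). The sign tests return the ideal pattern $\sigma$. In (S5), the reactions for $\sigma$ go to completion, and those for every other pattern have negligible total flux.

One round thus performs one machine step. It multiplies the existing error by at most a constant, and adds a negligible error. Over all $O(N^{s+1})$ rounds, the error is at most

$$\exp(CN^{s+1})\,\epsilon\ll u,$$

by the choice of $g$. Induction therefore justifies every step. At the end of Compute, a good machine has $O\ge1/2$ if its answer is "go", and negligible $O$ otherwise. This also holds when the last round is cut short, since its blocks still occur in the proper order.

*The output.* Every set of $d+4$ machines contains a good one, and some such set consists entirely of good ones. Put $\Delta=f(x)-Y$. In one epoch:

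* $Y$ increases by at most $CG/N$;
* it increases by at least $cG/N$ if $\Delta\ge3G$;
* it increases negligibly if $\Delta\le2G$.

Block (P4) restores the sources. Block (P6) multiplies $G$ by $1-\Theta(N^{-2})$, and $U$ by $\exp(-\Theta(N^{b-3}))$. By (4), $N$ increases by $\Theta(N^{-2})$ per epoch. Hence, at the starts of epochs,

$$\ln(g_0/G)\asymp N-N_0,\qquad\ln(1/U)\asymp N^b.\tag{6}$$

Negligible errors do not affect these estimates.

We claim that $G\le\Delta\le\Lambda G$ at the start of every epoch. This holds initially.

For the upper bound, suppose first that $\Delta\ge3G$. Then $\Delta$ falls by at least $cG/N$, which exceeds the fall of $\Lambda G$. If instead $\Delta<3G$, the bound persists because $\Lambda\ge4$ and $Y$ never decreases.

For the lower bound, suppose first that $\Delta\le2G$. Then $\Delta$ falls negligibly, while $G$ falls by at least $cG/N^2$. If instead $\Delta>2G$, then $\Delta$ remains above $2G-CG/N\ge G$.

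The claim and (6) maintain the hypotheses of Lemma A.8, which completes the induction over epochs. Since $Y$ is nondecreasing, at all times

$$0\le f(x)-Y\le Ce^{-c(N-N_0)}.$$

By (4), this gives statement 2 with $\gamma=1/(m+4)$, for a constant that may now depend on $N_0$. None of the exponents or stoichiometric coefficients depended on $\rho$. Only the choice of $N_0$ did. ∎

### A.7 Proof of Corollary 5.2: Stochastic Kinetics

We use the argument of Kurtz (1972). For a realization of the factors $\xi_j$, let $z$ solve (1) with those same factors. In both parts of the corollary, $z$ is bounded by a constant independent of the perturbation. Stop the stochastic process if a concentration exceeds this bound by 1.

Before stopping,

$$\frac{X(t)}V=\frac{X(0)}V+\int_0^t\sum_j\xi_j\,\big(k_j(X/V)^{r_j}+O(1/V)\big)\nu_j\,ds+\mathcal M(t),$$

where $\mathcal M$ is a martingale. Doob's inequality gives $\mathbb E\sup_{s\le t}|\mathcal M(s)|^2=O(t/V)$. Grönwall's inequality, applied to each realization, gives

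$$\sup_{s\le t}|X(s)/V-z(s)|\le e^{Ct}\Big(\sup_{s\le t}|\mathcal M(s)|+O\big((1+t)/V\big)\Big)$$

up to the stopping time. Whenever the right side is less than 1, the process has not stopped.

For (a), choose $t=\ell^{O(1)}$ so that the error in Theorem 5.1 is at most $2^{-\ell-1}$. Then choose $V_0=\exp(O(t+\ell))$ so that the displayed error is at most $2^{-\ell-1}$ with probability $1-\delta$.

For (b), fix a deterministic $\rho$-perturbation. For all large $t$, and then all large $V$, it is in $\Gamma_\ell$ at time $t$ with probability at least $1/3$. Letting $V\to\infty$ shows that the solution of (1) satisfies $|Y(t)-f(x)|\le2^{-\ell}$ for all large $t$. This holds for every $\ell$ and every $\rho<1$. The CRN is therefore fully robust, and Theorem 4.2 applies. ∎
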